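\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\hG}{\widehat G}
\newcommand{\hC}{\widehat C}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}

\title[Multiplicities of Finite Symmetric Pairs]
{Twisted Frobenius--Schur Indicators and Multiplicities of Finite Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\footnote[0]{Classification number: 20C15, 20D05, 20G40, 43A90.}

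\begin{abstract}
Let $\theta$ be an involution of a finite group $\Gamma$. We prove that the multiplicities in $\Ind_{\Gamma^\theta}^{\Gamma}1$ are bounded in terms of the sectional $2$-rank of $\Gamma$. If $p$ is odd and $\Gamma$ is an extension of a subgroup of $\GL_n(\Fp)$ by a $p$-group, we obtain the bound $2^{48n^2}$, also after twisting by any linear character of order prime to $p$. This answers three questions left open by Aizenbud and Avni. The proofs rest on twisted Frobenius--Schur indicators.
\end{abstract}

\section{Introduction}
Let $\Gamma$ be a finite group and let $\theta$ be an automorphism with $\theta^2=1$ and fixed subgroup $\Gamma^\theta$. Our subject is the size of
$$m(\rho,\eta)=\dim\Hom_{\Gamma^\theta}(\rho,\eta),$$
where $\rho$ is an irreducible representation of $\Gamma$ and $\eta$ is a linear character of $\Gamma^\theta$. The triple $(\Gamma,\Gamma^\theta,\eta)$ is a Gelfand triple when these numbers are at most $1$. Mizukawa \cite{Mi} proved that this happens for every $\eta$ when $\Gamma=G\wr S_{2n}$ and $\theta$ is conjugation by $(12)(34)\cdots(2n-1,2n)$. He read a twisted Frobenius--Schur indicator off the case of $G\wr S_2$, and showed that this indicator, which is $0$ or $\pm1$, governs the whole decomposition.

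For a general pair the multiplicities can exceed $1$, and one asks what they depend on. If $|\Gamma|$ is odd, then $m(\rho,1)\le1$. For spherical spaces of finite reductive groups, Aizenbud and Avni \cite{AA1} and Shechter \cite{Sh} gave bounds independent of the field. The strongest general result known to us is \cite[Theorem A]{AA2}: if $p$ is odd and $\Gamma$ has a normal $p$-subgroup $N$ with $\Gamma/N\le\GL_n(\mathbb F_p)$, then $m(\rho,1)$ is bounded in terms of $n$. Its proof uses the Larsen--Pink theorem and the character theory of finite reductive groups. For $p$-adic symmetric pairs see \cite{Da}.

Section 1.5 of the arXiv version of \cite{AA2} leaves three questions open.
\begin{enumerate}
\item Does the theorem hold with $\Fp$ in place of $\mathbb F_p$? The induction used there breaks down, and the authors decline to conjecture it.
\item Is there a reasonable bound? They point out that their argument cannot give one.
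\item What happens for nontrivial $\eta$?
\end{enumerate}

We answer all three. If $\Gamma/N\le\GL_n(\Fp)$ and the order of $\eta$ is prime to $p$, then
$$m(\rho,\eta)\le 2^{48n^2}\qquad({\rm Theorem}\ \ref{thm:AA}).$$
For $\eta$ of order $p$ no bound exists. The proof uses only ordinary character theory.

Our main result removes the linear representation and the prime $p$ from the hypothesis. Let $r$ be the sectional $2$-rank of an arbitrary finite group $\Gamma$, and let $k$ be a power of $2$. If $\eta^k=1$, then
$$m(\rho,\eta)\le c(r,k)\qquad({\rm Theorem}\ \ref{thm:main}).$$
In particular $m(\rho,1)$ is bounded in terms of $r$ alone. The groups of \cite[Theorem A]{AA2} have $r\le 2n$, and groups of odd order have $r=0$. This second theorem uses the classification of finite simple groups.

The twisted indicator enters twice. First, the permutation character on involutions agrees, piece by piece, with sums of characters of centralizers whose coefficients are indicators. We cut out the pieces by averages of small generalized characters, and integrality bounds the result. Second, the pairing of a character with its twisted dual, which describes the constituents in \cite{Mi}, lets us remove normal subgroups.

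Several ingredients are borrowed. The indicator we use goes back to Gow \cite{Go} and Kawanaka--Matsuyama \cite{KM}. The comparison of involutions with square roots on elements of odd order underlies Robinson's paper \cite{Ro}. The integrality argument is modelled on Brauer--Feit \cite{BF} and on the theory of exceptional characters. Clifford theory over a normal subgroup of odd order, with a count of classes of involutions, is the strategy of \cite{AA2}.

The plan is as follows. Section 2 fixes notation and counts classes of involutions. Section 3 treats the twisted indicator, and Section 4 applies it to linear groups. In Section 5 we remove normal subgroups and answer the three questions. The main theorem is proved in Section 6. In the last section, Heisenberg groups show that the hypotheses on $\eta$ are needed.

\section{Preliminaries}
All groups are finite, and representations are complex unless stated otherwise. We identify representations with their characters and write $\chi^H$ for the space of $H$-fixed vectors. If $g$ normalizes $N$ and $\nu\in\Irr(N)$, then $\nu^g$ is the conjugate character.

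\begin{definition}
A graded pair is a group $\hG$ with a subgroup $G$ of index $2$. We denote by $\Omega$ the set of involutions in $\hG\setminus G$. A graded module is a $G$-module $\V=\bigoplus_{t\in\Omega}\V_t$ with $g\V_t=\V_{gtg^{-1}}$.
\end{definition}

For $\chi\in\Irr(G)$, Frobenius reciprocity gives
\begin{equation}\label{eq:mult}
\langle\chi,\V\rangle=\sum_{t\in\Omega/G}\dim\Hom_{C_G(t)}(\chi,\V_t).
\end{equation}
The character of $\V$ is
\begin{equation}\label{eq:char}
g\mapsto\sum_{t\in\Omega,\ gt=tg}\tr(g\mid\V_t).
\end{equation}
Let $\omega$ be the permutation character of $G$ on $\Omega$.

\begin{example}\label{ex:pair}
Given $(\Gamma,\theta)$, put $G=\Gamma$ and $\hG=\Gamma\rtimes\langle t\rangle$, where $t$ has order $2$ and acts as $\theta$. Then $C_G(t)=\Gamma^\theta$. For a representation $\tau$ of $\Gamma^\theta$, the module $\Ind_{\Gamma^\theta}^\Gamma\tau$ is graded, with support the class of $t$ and with $\V_t=\tau$.
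\end{example}

Let $N\le G$ be normal in $\hG$ and let $t\in\Omega$. The conjugates of $t$ under the preimage of $C_{G/N}(t)$ lie in $Nt$. Hence
\begin{equation}\label{eq:index}
[C_{G/N}(t):C_G(t)N/N]\le\#\{N\text{-classes of involutions in }Nt\}.
\end{equation}
If $|N|$ is odd, the right side is $1$ by Sylow's theorem. In this case the pairs $(\hG,G)$ and $(\hG/N,G/N)$ have the same value of $|\Omega/G|$.

The sectional $2$-rank $r(G)$ is the least $r$ such that every $2$-subgroup of $G$ is generated by $r$ elements. For a power $k$ of $2$, let $H^{(k)}$ be the subgroup generated by the $k$-th powers in a group $H$. It contains all elements of odd order.

\begin{proposition}\label{prop:hb}
There are a power $h=h(r)$ of $2$ and an integer $b=b(r,k)$ such that, for every graded pair with $r(G)\le r$,
\begin{enumerate}
\item $|\Omega/G|\le h$, and so the index in \eqref{eq:index} is at most $h$;
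\item $[H:H^{(k)}]\le b$ for every $H\le G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $P$ be a $2$-group with $r(P)\le r'=r+1$. It has a powerful characteristic subgroup $K$ whose index is bounded in terms of $r'$ \cite[Theorem 2.13]{DDMS}. Put $K_i=K^{(2^i)}$. By \cite[Proposition 1.16 and Theorem 2.7]{DDMS}, we have $[K_i,K_i]\le K_{2i+1}$ and $K_{i+1}=K_i^{(2)}$, and the ranks $d_i\le r'$ of the elementary abelian groups $K_i/K_{i+1}$ are non-increasing. If $P$ has exponent dividing $k$, then $|K|\le k^{r'}$. Taking $P=H/H^{(k)}$ proves (2).

For (1) it suffices, by Sylow's theorem, to bound the number of classes of involutions in $P$. Let $n_i$ be the number of classes of $P/K_i$ that contain the image of an involution of $P$. Then $n_0\le[P:K]$ and $n_{i+1}\le2^{r'}n_i$.

Suppose that $i\ge3$ and $d_{i-1}=d_i=d_{i+1}$. Then $A=K_{i-1}/K_{i+2}$ is abelian and, in additive notation, its $2$-torsion subgroup is $4A=K_{i+1}/K_{i+2}$. Let $t$ and $tx$ be involutions with $x\in K_i$. In $A$ we have $x=2y$ and $x+x^t=0$. Thus $y+y^t\in4A$, and $x\equiv y-y^t$ modulo $4A$. This says that $tx\equiv y^{-1}ty$ modulo $K_{i+1}$, so $n_{i+1}=n_i$.

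At most $2r'+3$ indices $i$ fail our assumption. Hence $n_i\le[P:K]2^{r'(2r'+3)}$ for all $i$.
\end{proof}

\section{Twisted Frobenius--Schur Indicators}
For a graded pair and $\psi\in\Irr(G)$, put
$$\varepsilon(\psi)=\frac1{|G|}\sum_{y\in\hG\setminus G}\psi(y^2),\qquad
R_{\hG}(g)=\#\{y\in\hG\setminus G\mid y^2=g\}.$$
The next proposition is known \cite{Go,KM}. We prove it through $G\wr S_2$, in the manner of \cite[Section 3]{Mi}.

\begin{proposition}\label{prop:FS}
Let $y_0\in\hG\setminus G$. Then $\varepsilon(\psi)=\pm1$ if $\psi^{y_0}=\overline\psi$, and $\varepsilon(\psi)=0$ otherwise. Moreover
$$R_{\hG}=\sum_{\psi\in\Irr(G)}\varepsilon(\psi)\psi.$$
\end{proposition}
\begin{proof}
The transversal $\{1,y_0\}$ gives an embedding of $\hG$ in $G\wr S_2$. If $W$ affords $\psi$, then $W\otimes W$ is a $G\wr S_2$-module. On it, $G$ acts with character $\psi\psi^{y_0}$, and $y\in\hG\setminus G$ has trace $\psi(y^2)$. So $\varepsilon(\psi)$ is the trace of the nontrivial element of $\hG/G$ on $(W\otimes W)^G$. This space has dimension $1$ if $\psi^{y_0}=\overline\psi$ and is zero otherwise. The last formula follows from $\langle\psi,R_{\hG}\rangle=\varepsilon(\psi)$.
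\end{proof}

\begin{example}
Let $\xi$ be a linear character of a group $H$. Put $G=H\times\xi(H)$, and let $t$ act by $(g,z)\mapsto(g,\overline{\xi(g)z})$. For $\psi(g,z)=\chi(g)z$ we get
$$\varepsilon(\psi)=\frac1{|H|}\sum_{g\in H}\overline{\xi(g)}\chi(g^2),$$
which is the indicator $\nu_2^\xi(\chi)$ of \cite{Mi}.
\end{example}

We set $R_{\hG}=0$ when $\hG=G$.

\begin{proposition}\label{prop:roots}
Let $g=us\in G$, where $u$ and $s$ are powers of $g$ and $s$ has odd order. Put $\hC=C_{\hG}(u)$ and $C=\hC\cap G$. Suppose that $u=zv^2$, where $z,v\in C$ are central in $\hC$. Then
$$\omega(g)=R_{\hC}(z^{-1}g).$$
\end{proposition}
\begin{proof}
The map $y\mapsto yv^{-1}$ shows that $R_{\hC}(v^2s)=R_{\hC}(s)$. Let $s'$ be the square root of $s$ in $\langle s\rangle$. The square roots of $s$ in $\hC\setminus C$ are exactly the elements $ts'$ with $t\in\Omega$ commuting with $u$ and $s$. There are $\omega(g)$ such $t$.
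\end{proof}

We shall need two kinds of Gelfand pair. The first is treated in \cite{AA2}, and the second in \cite[Section 5]{Mi}.

\begin{proposition}\label{prop:gelfand}
Let an involution $t$ act on a group $N$. Assume one of the following.
\begin{enumerate}
\item $|N|$ is odd and $\Delta=C_N(t)$.
\item $N=L\cdot tLt$ with $[L,tLt]=1$, and $\Delta=\{x\cdot txt\mid x\in L\}$.
\end{enumerate}
Then $\dim\nu^\Delta\le1$ for every $\nu\in\Irr(N)$, and equality implies $\nu^t=\overline\nu$.
\end{proposition}
\begin{proof}
In case (1), the involutions of $Nt$ form one $N$-class. Proposition \ref{prop:roots} with $u=1$ gives $\Ind_\Delta^N1=R_{N\langle t\rangle}$, so $\dim\nu^\Delta=\varepsilon(\nu)$.

In case (2), pull $\nu$ back along $(x,y)\mapsto x\cdot tyt$ to a character $\alpha\otimes\beta$ of $L\times L$. Then $t$ exchanges the factors and $\Delta$ is the image of the diagonal. Hence $\dim\nu^\Delta=\langle\beta,\overline\alpha\rangle$.
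\end{proof}

\section{Multiplicities for Linear Groups}
In this section $p$ is an odd prime, and $\hG$ acts linearly on $\Fp^{\,d}$. We assume that the kernel of the action is a $p$-subgroup of the center of $G$. Put
$$B=d!\,2^{d(d-1)/2},\qquad \kappa=B^2d^d,\qquad M=2^{3d^2}.$$
Since $d^3\le4^d$, we have $2^d\kappa\le M$.

Write $g=g_{p'}g_p$ for the decomposition of $g\in G$ into its $p'$-part and $p$-part. The set of eigenspaces of $g_{p'}$ is called the \emph{type} of $g$. To a type $\D=\{E_1,\dots,E_m\}$ we attach the following objects.
\begin{itemize}
\item $S_\D$ is the set of elements of $G$ of type $\D$.
\item $\hC_\D$ is the subgroup of $\hG$ preserving each $E_i$, and $C_\D=\hC_\D\cap G$.
\item $Z_\D$ is the set of $p'$-elements of $G$ acting as a scalar on each $E_i$.
\end{itemize}

If $y\in\hG$ commutes with a $p'$-element $u\in G$ modulo the kernel, then $y^{-1}uy=uc$ for a central $p$-element $c$ of $G$. Comparing orders gives $c=1$. It follows that $Z_\D$ is a central subgroup of $\hC_\D$. It acts faithfully by scalars on the $E_i$, so it is generated by $d$ elements. For $g\in S_\D$ we have $g_{p'}\in Z_\D$ and $C_{\hG}(g_{p'})=\hC_\D$.

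For a class function $f=\sum_\psi a_\psi\psi$ on any group, expanded in irreducible characters, put
$$|f|_1=\sum_\psi|a_\psi|,\qquad|f|_\infty=\max_\psi|a_\psi|.$$

\begin{proposition}\label{prop:key}
Let $f$ be a class function on $G$. Suppose that for every type $\D$ there are finitely many functions $\varphi_j$ on $Z_\D$ and class functions $F_j$ on $C_\D$ such that
$$f(g)=\sum_j\varphi_j(g_{p'})F_j(g)\quad(g\in S_\D),\qquad
\sum_j|\varphi_j|_1|F_j|_\infty\le\Lambda.$$
Then $|f|_\infty\le\kappa\Lambda$.
\end{proposition}
\begin{proof}
Fix a type $\D$ and drop it from the notation. Let $e$ be the $p'$-part of $|G|$, and identify the $e$-th roots of unity in $\Fp$ and in $\mathbb C$. Let $T$ be the group of $d$-tuples of such roots.

Divide $\{1,\dots,d\}$ into blocks of sizes $\dim E_i$. Let $W$ be the group of permutations preserving each block, and let $\mathcal P$ be the set of pairs $a<a'$ lying in different blocks. The eigenvalues of $g\in C$ on $E_1,\dots,E_m$ form a point $x(g)\in T$, defined up to $W$. In this way $Z$ becomes a subgroup of $T$, fixed pointwise by $W$.

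Call $x\in T$ \emph{separated} if $x_a\ne x_{a'}$ for all $(a,a')\in\mathcal P$. Let $U_\D$ be the set of $g\in C$ for which $x(g)$ is separated. Then
$$S=\{g\in U_\D\mid x(g)\in Z\}.$$

For $\lambda\in\Irr(T)$ and $\mathbf k\in(\mathbb Z/e)^{\mathcal P}$, define
$$P_{\mathbf k}(x)=\prod_{(a,a')\in\mathcal P}\bigl(1-(x_a/x_{a'})^{k_{aa'}}\bigr),\qquad
\xi_{\lambda,\mathbf k}(g)=\sum_{w\in W}(\lambda P_{\mathbf k})(wx(g)).$$
Each $\xi=\xi_{\lambda,\mathbf k}$ vanishes outside $U_\D$ and satisfies $|\xi(g)|\le B$. It is an integer polynomial in the elementary symmetric functions of the lifted eigenvalues on the spaces $E_i$. These functions are generalized characters of $C$ by \cite[Theorem 1]{Gr}, and hence so is $\xi$.

The average of $P_{\mathbf k}$ over all $\mathbf k$ is the characteristic function of the separated points. For $\lambda_0\in\Irr(Z)$, the average of the extensions of $\lambda_0$ to $T$ equals $\lambda_0$ on $Z$ and vanishes elsewhere. Both averages are $W$-invariant. Therefore, for any function $\varphi$ on $Z$, the function on $C$ that equals $\varphi(g_{p'})$ on $S$ and vanishes elsewhere can be written as
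\begin{equation}\label{eq:average}
\sum_\xi a_\xi\,\xi,\qquad\text{with }\sum_\xi|a_\xi|\le|\varphi|_1.
\end{equation}

Let $\chi\in\Irr(G)$. The generalized character $\Psi=\overline\xi\cdot\chi|_C$ has integer coefficients, so $|\Psi|_1\le\langle\Psi,\Psi\rangle_C$. Thus, for every class function $F$ on $C$,
$$|\langle\xi F,\chi\rangle_C|=|\langle F,\Psi\rangle_C|
\le|F|_\infty\,\frac{B^2}{|C|}\sum_{g\in U_\D}|\chi(g)|^2.$$
Together with \eqref{eq:average}, this gives
$$\Bigl|\sum_{g\in S_\D}f(g)\overline{\chi(g)}\Bigr|\le\Lambda B^2\sum_{g\in U_\D}|\chi(g)|^2.$$

Now sum over all types. The sets $S_\D$ partition $G$. If $g\in U_\D$, then each member of $\D$ is a sum of eigenspaces of $g_{p'}$, so a given $g$ lies in at most $d^d$ of the sets $U_\D$. We conclude that
$$|\langle f,\chi\rangle|\le\Lambda B^2d^d\langle\chi,\chi\rangle=\kappa\Lambda.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:untwisted}
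We have $\langle\omega,\chi\rangle\le M$ for every $\chi\in\Irr(G)$. In particular $|\Omega/G|\le M$.
\end{proposition}
\begin{proof}
Fix a type, and let $z$ run over representatives of the at most $2^d$ cosets of $Z^{(2)}$ in $Z$. Let $\varphi_z$ be the characteristic function of $zZ^{(2)}$, so that $|\varphi_z|_1=1$. Put $F_z(g)=R_{\hC}(z^{-1}g)$. Since $z$ is central, Proposition \ref{prop:FS} gives $|F_z|_\infty\le1$.

As $g_p$ has odd order, Proposition \ref{prop:roots} shows that $\omega(g)=\sum_z\varphi_z(g_{p'})F_z(g)$ for $g\in S$. So Proposition \ref{prop:key} applies with $\Lambda=2^d$. For the last claim take $\chi=1$.
\end{proof}

A second application of Proposition \ref{prop:key} allows a twist.

\begin{proposition}\label{prop:twisted}
Let $\V$ be a graded module. Suppose that, for each $t\in\Omega$, we have $\dim\V_t\le m$ and the $p$-elements of $C_G(t)$ act trivially on $\V_t$. Then $\langle\chi,\V\rangle\le mM^3$ for every $\chi\in\Irr(G)$.
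\end{proposition}
\begin{proof}
Fix a type, and let $t_j$ run over representatives of the $C$-classes in $\Omega\cap\hC$. Let $F_j$ be the permutation character of $C$ on the class of $t_j$. By Proposition \ref{prop:untwisted} for the pair $(\hC,C)$, there are at most $M$ indices $j$, and $|F_j|_\infty\le M$. Let $\varphi_j$ be the character of $Z$ on $\V_{t_j}$. Then $|\varphi_j|_1\le m$.

Let $g\in S$, and let $t\in\Omega$ commute with $g$. Then $t\in\hC$, and $\tr(g\mid\V_t)=\tr(g_{p'}\mid\V_t)$. As $g_{p'}$ is central in $C$, this trace depends only on the $C$-class of $t$. By \eqref{eq:char}, the character of $\V$ at $g$ is $\sum_j\varphi_j(g_{p'})F_j(g)$. So Proposition \ref{prop:key} applies with $\Lambda=mM^2$.
\end{proof}

\section{Removing a Normal Subgroup}
Let $N\le G$ be normal in $\hG$, and let $\chi\in\Irr(G)$ lie over $\nu\in\Irr(N)$. Let $G_\nu$ be the stabilizer of $\nu$, and let $\psi\in\Irr(G_\nu)$ be the Clifford correspondent of $\chi$. Put
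$$\Omega_\nu=\{t\in\Omega\mid\nu^t=\overline\nu\}.$$
If $t\in\Omega_\nu$, then $t$ normalizes $G_\nu$, and $\Omega_\nu$ is the set of involutions in $G_\nu t$. So $(G_\nu\langle t\rangle,G_\nu)$ is again a graded pair.

\begin{proposition}\label{prop:mackey}
Let $\V$ be a graded module with $\Hom_{C_{G_\nu}(t)}(\psi,\V_t)=0$ for all $t\in\Omega\setminus\Omega_\nu$. Then
$$\langle\chi,\V\rangle_G=\Bigl\langle\psi,\bigoplus_{t\in\Omega_\nu}\V_t\Bigr\rangle_{G_\nu}.$$
\end{proposition}
\begin{proof}
Since $\chi=\Ind_{G_\nu}^G\psi$, the left side equals $\langle\psi,\V\rangle_{G_\nu}$. Decompose $\Omega$ into $G_\nu$-orbits as in \eqref{eq:mult}.
\end{proof}

When $\nu$ is invariant we replace $N$ by a cyclic group, keeping track of the involution.

\begin{proposition}\label{prop:triple}
Suppose that $G_\nu=G$ and $t\in\Omega_\nu$. Let $\Delta\le C_N(t)$ be normal in $C_G(t)$, with $\dim\nu^\Delta=1$. Then there exist
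\begin{itemize}
\item a central extension $G^*$ of $G/N$ by a cyclic group $Z$ of order $2\nu(1)|N|$,
\item an action of $t$ on $G^*$ that lifts its action on $G/N$ and inverts $Z$,
\item a homomorphism $\sigma:C_G(t)\to C_{G^*}(t)$ that lifts the natural map to $G/N$,
\item a character $\chi^*\in\Irr(G^*)$,
\end{itemize}
such that $\chi^\Delta\cong\chi^*\circ\sigma$ as $C_G(t)$-modules.

If $|N|$ is odd, then $G^*=G_0\times\{\pm1\}$ with $G_0$ stable under $t$. In this case the first component of $\sigma$ induces an isomorphism $C_G(t)/C_N(t)\cong C_{G_0}(t)$.
\end{proposition}
\begin{proof}
Realize $\nu$ unitarily on a space $V$. As $\nu^t=\overline\nu$, there is an antiunitary operator $J$ with $J\nu(n)J^{-1}=\nu(tnt)$ for $n\in N$. It preserves the line $V^\Delta=\mathbb Cv$, and after multiplying $J$ by a scalar we have $Jv=v$. Now $J^2$ is a scalar by Schur's lemma, so $J^2=1$.

Let $\widetilde G$ be the group of pairs $(g,x)\in G\times U(V)$ such that
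$$x\nu(n)x^{-1}=\nu(gng^{-1})\quad(n\in N),\qquad(\det x)^{2|N|}=1.$$
It maps onto $G$, with kernel a group $Z$ of scalars of order $2\nu(1)|N|$. Let $t$ act by $(g,x)\mapsto(tgt,JxJ)$. This action inverts $Z$ and preserves the normal subgroup $\widetilde N=\{(n,\nu(n))\mid n\in N\}$. Put $G^*=\widetilde G/\widetilde N$.

Let $X$ afford $\chi$. The group $\widetilde G$ acts on $\Hom_N(V,X)$ by $f\mapsto gfx^{-1}$. This gives a representation $\chi^*$ of $G^*$, which is irreducible because $X\cong V\otimes\Hom_N(V,X)$.

Let $g\in C_G(t)$. Since $g$ normalizes $\Delta$, there is a unique unitary $x_g$ with $x_g\nu(n)x_g^{-1}=\nu(gng^{-1})$ and $x_gv=v$. Uniqueness gives $Jx_gJ=x_g$, so $\det x_g=\pm1$. Hence $\sigma(g)=(g,x_g)\widetilde N$ defines a homomorphism into $C_{G^*}(t)$. The identification $X^\Delta=v\otimes\Hom_N(V,X)$ gives $\chi^\Delta\cong\chi^*\circ\sigma$.

Let $|N|$ be odd, and define $G_0$ by the condition $(\det x)^{|N|}=1$. Since $\nu(1)$ is odd, $G^*=G_0\times\{\pm1\}$. The group $Z\cap G_0$ has odd order and is inverted by $t$, so $C_{G_0}(t)$ embeds in $C_{G/N}(t)$. By \eqref{eq:index}, $C_G(t)$ maps onto $C_{G/N}(t)$. This proves the last claim.
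\end{proof}

We can now answer the questions of \cite{AA2}.

\begin{theorem}\label{thm:AA}
Let $p$ be an odd prime, and let $\Gamma$ be a finite group with a normal $p$-subgroup $N$ such that $\Gamma/N$ embeds in $\GL_n(\Fp)$, where $n\ge1$. Let $\theta$ be an automorphism of $\Gamma$ with $\theta^2=1$. Let $\tau$ be a representation of $\Gamma^\theta$ on which all $p$-elements act trivially. Then, for every $\rho\in\Irr(\Gamma)$,
$$\dim\Hom_{\Gamma^\theta}(\rho,\tau)\le2^{48n^2}\dim\tau.$$
In particular $m(\rho,\eta)\le2^{48n^2}$ for every linear character $\eta$ of order prime to $p$.
\end{theorem}
\begin{proof}
The semisimplification of the given representation of $\Gamma$ has kernel $O_p(\Gamma)$. So we may assume that $N=O_p(\Gamma)$, which is stable under $\theta$. Form $\hG$, $G$ and $\V=\Ind_{\Gamma^\theta}^\Gamma\tau$ as in Example \ref{ex:pair}. Inducing our representation from $G$ to $\hG$ gives a faithful representation of $\hG/N$ of dimension $d=2n$.

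Let $\nu\in\Irr(N)$ lie under $\rho$, with Clifford correspondent $\psi$. For $s\in\Omega$, the $p$-group $C_N(s)$ acts trivially on $\V_s$. Thus $\Hom_{C_{G_\nu}(s)}(\psi,\V_s)\ne0$ implies $\nu^{C_N(s)}\ne0$. By Proposition \ref{prop:gelfand}(1), it follows that $s\in\Omega_\nu$ and $\dim\nu^{C_N(s)}=1$. Proposition \ref{prop:mackey} now gives
$$\langle\rho,\V\rangle=\sum_{s\in\Omega_\nu/G_\nu}\dim\Hom_{C_{G_\nu}(s)}(\psi,\V_s).$$
The sum has at most $M$ terms, by Proposition \ref{prop:untwisted} for $G_\nu/N$ and the remark after \eqref{eq:index}.

For a nonzero term, apply Proposition \ref{prop:triple} to $G_\nu$, with $\Delta=C_N(s)$. The term becomes $\dim\Hom_{C_{G_0}(s)}(\psi^*,\tau')$, where $\tau'$ is the tensor product of $\V_s$ with a character of order at most $2$. The $p$-elements of $C_{G_0}(s)$ act trivially on $\tau'$. Moreover $G_0\rtimes\langle s\rangle$ acts on $\Fp^{\,d}$ with kernel $Z\cap G_0$, a central $p$-subgroup of $G_0$. By Proposition \ref{prop:twisted} the term is at most $M^3\dim\tau$. Finally $M^4=2^{48n^2}$.
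\end{proof}

\section{Groups of Bounded Sectional $2$-Rank}
Let $k\ge2$ be a power of $2$. For an involution $t$ acting on $G$, put
$$\mu_k(G)=\mu_k(G,t)=\max_{\chi\in\Irr(G)}\dim\chi^{C_G(t)^{(k)}}.$$
We assume that $r(G)\le r$, and take $h$ and $b$ from Proposition \ref{prop:hb}.

\begin{definition}
A graded module $\V$ has level $k$ if, for every $s\in\Omega$, we have $\dim\V_s\le b$ and $C_G(s)^{(k)}$ acts trivially on $\V_s$.
\end{definition}

The module induced from the trivial character of $C_G(t)^{(k)}$ has level $k$. So it suffices to bound multiplicities in modules of level $k$. The passage to $G_\nu$ in Proposition \ref{prop:mackey} preserves both the level and the multiplicity, so it can be repeated without loss. In the other direction, \eqref{eq:mult} gives, for $\V$ of level $k$,
\begin{equation}\label{eq:level}
\langle\chi,\V\rangle\le hb\,\max_s\,\dim\chi^{C_G(s)^{(k)}},
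\end{equation}
where $s$ runs over the elements of $\Omega$ with $\Hom_{C_G(s)}(\chi,\V_s)\ne0$.

\begin{proposition}\label{prop:ineq}
\begin{enumerate}
\item If $N$ is a $t$-stable normal subgroup of $G$, then $\mu_k(G)\le b\,[G:C_G(t)N]\,\mu_k(N)$.
\item If $G$ is a central product of $t$-stable subgroups $G_1$ and $G_2$, then $\mu_k(G)\le\mu_k(G_1)\mu_k(G_2)$.
\item If $G$ is a $t$-equivariant quotient of $\widetilde G$, then $\mu_k(G)\le\mu_k(\widetilde G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $H=C_G(t)^{(k)}$. Every $\chi\in\Irr(G)$ occurs in $\Ind_N^G\nu$ for some $\nu\in\Irr(N)$. By Mackey's formula, $\dim\chi^H$ is at most a sum of $[G:HN]$ terms $\dim(\nu^g)^{H\cap N}$. Since $H\cap N$ contains $C_N(t)^{(k)}$, this proves (1).

In (2), $H$ contains $C_{G_1}(t)^{(k)}C_{G_2}(t)^{(k)}$. In (3), it contains the image of $C_{\widetilde G}(t)^{(k)}$.
\end{proof}

\begin{proposition}\label{prop:2group}
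Let $G$ be a $2$-group and let $\V$ have level $k$. Put $e=hk$. Then $\langle\chi,\V\rangle\le hb\,e^{r^2}$ for every $\chi\in\Irr(G)$.
\end{proposition}
\begin{proof}
We use induction on $|G|$. Let $K$ be the intersection of the kernels of the $\hG$-conjugates of $\chi$. Let $A/K$ be maximal among the abelian subgroups of $G/K$ that are normal in $\hG/K$. Since $\hG$ is a $2$-group, $A/K$ is its own centralizer in $G/K$.

Put $N=A^{(e)}K$. Let $\nu$ be a linear constituent of $\chi|_N$, with Clifford correspondent $\psi$. Note that $A\le G_\nu$.

Suppose that $\Hom_{C_{G_\nu}(s)}(\psi,\V_s)\ne0$. Then $\psi|_A$ has a linear constituent $\lambda$ which extends $\nu$ and is trivial on $C_A(s)^{(k)}K$. The index of $C_A(s)K/K$ in $C_{A/K}(s)$ is a power of $2$ not exceeding $h$, so it divides $h$. For $a\in A$, the element $a\cdot sas$ is fixed by $s$ modulo $K$, and hence $\lambda(a\cdot sas)^e=1$. This means that $\nu^s=\overline\nu$. So Proposition \ref{prop:mackey} applies, and if $G_\nu\ne G$ we are done by induction.

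If $G_\nu=G$, then $N$ acts by scalars in $\chi$ and in its $\hG$-conjugates. Thus $N/K$ is central in $G/K$. Sending $g$ to the map $a\mapsto[a,g]$ now injects $G/A$ into the set of homomorphisms from $A/K$ to its $e$-torsion subgroup. Therefore $\chi(1)\le[G:A]\le e^{r^2}$, and \eqref{eq:level} completes the proof.
\end{proof}

We use the following consequences of the classification of finite simple groups; see \cite[Theorems 2.5.12 and 6.1.4]{GLS} for automorphism groups and Schur multipliers. Let $L$ be quasi-simple with $r(L)\le r$.
\begin{enumerate}
\item[(C1)] The order of $L/Z(L)$ is even, and $\Out(L)$ is solvable.
\item[(C2)] The orders of $Z(L)$ and of the commutator subgroup of $\Out(L)$ are bounded in terms of $r$.
\item[(C3)] Either $|L|$ is bounded in terms of $r$, or the universal central extension of $L$ embeds in $\GL_n(\Fp)$, with $p$ odd and $n$ bounded in terms of $r$.
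\end{enumerate}
Indeed, a bound on $r$ bounds the degree of an alternating group, the rank of a group of Lie type, and the size of the field in characteristic $2$. For groups of Lie type, the commutator subgroup of $\Out(L)$ consists of products of diagonal and graph automorphisms.

Let $\ell(G)$ be the largest number of non-abelian composition factors of a subgroup of $G$. It is bounded in terms of $r(G)$. To see this, divide a subgroup by its solvable radical. By (C1), the socle of the quotient has at most $r(G)$ simple factors, and all further non-abelian composition factors come from a permutation group on these factors.

We are ready for the main theorem.

\begin{theorem}\label{thm:main}
For every $r\ge0$ and every power $k$ of $2$ there is a constant $c(r,k)$ with the following property. Let $\Gamma$ be a finite group of sectional $2$-rank at most $r$, and let $\theta$ be an automorphism with $\theta^2=1$. Then
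$$\dim\Hom_{\Gamma^\theta}(\rho,\eta)\le c(r,k)$$
for every $\rho\in\Irr(\Gamma)$ and every linear character $\eta$ of $\Gamma^\theta$ with $\eta^k=1$.
\end{theorem}
\begin{proof}
We may assume that $k\ge2$. Since $\eta$ is trivial on $(\Gamma^\theta)^{(k)}$, it suffices to bound $\mu_k(G,t)$ in terms of $r$, $k$ and $\ell$, for all $G$ with $r(G)\le r$ and $\ell(G)\le\ell$. We use induction on $\ell$, for all $r$ and $k$ at once. Below, ``bounded'' means bounded in terms of $r$, $k$ and $\ell$.

\smallskip
\emph{Step 1. We may assume that $O_{2'}(G)$ is central.}
Let $\V$ have level $k$, and put $N=O_{2'}(G)$. For each $s\in\Omega$, the group $C_N(s)$ acts trivially on $\V_s$. By Proposition \ref{prop:gelfand}(1), the hypothesis of Proposition \ref{prop:mackey} holds. We apply that proposition repeatedly, each time to the largest normal subgroup of odd order of the current group. This brings us to the case where $\chi$ lies over an invariant $\nu\in\Irr(N)$.

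For each $s$ occurring in \eqref{eq:level}, Proposition \ref{prop:triple} applies with $\Delta=C_N(s)$. As $k$ is even, $\sigma$ maps $C_G(s)^{(k)}$ onto $C_{G_0}(s)^{(k)}$. Hence
$$\langle\chi,\V\rangle\le hb\,\max_s\mu_k(G_0,s).$$
Each $G_0$ is a central extension of $G/N$ by a group of odd order. So $O_{2'}(G_0)$ is central, $r(G_0)\le r$ and $\ell(G_0)\le\ell$.

\smallskip
\emph{Step 2. Groups without components.}
Suppose that $G$ has no component, as is the case when $\ell=0$. Then its generalized Fitting subgroup is $Z\times Q$, where $Z=O_{2'}(G)$ is central and $Q=O_2(G)$. This subgroup contains its own centralizer.

The kernel $G_1$ of the action of $G$ on $Q/\Phi(Q)$ has index at most $|\GL_r(\mathbb F_2)|$. An element of odd order in $G_1$ centralizes $Q$ by Burnside's theorem, so it lies in $Z$. Hence $G_1=Z\times Q$. Propositions \ref{prop:ineq} and \ref{prop:2group} now bound $\mu_k(G)$.

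\smallskip
From now on $G$ has a component $L$. There are at most $r$ components, and by (C2) the center of their product has bounded order. By Proposition \ref{prop:ineq}(1) we may pass to a $t$-stable normal subgroup of bounded index. So we assume that $G$ normalizes every component and centralizes this center.

\smallskip
\emph{Step 3. The case $tLt=L$.}
Put $N=LC_G(L)$. Then $G/N$ embeds $t$-equivariantly in $\Out(L)$. By (C2), the conjugacy classes of $\Out(L)$ have bounded size, so $C_{G/N}(t)$ has bounded index in $G/N$. By Proposition \ref{prop:hb}(1), the index $[G:C_G(t)N]$ is bounded. Proposition \ref{prop:ineq} therefore reduces us to bounding $\mu_k(L)$ and $\mu_k(C_G(L))$.

The second is bounded by induction, since $\ell(C_G(L))<\ell(G)$. The first is bounded if $|L|$ is. Otherwise (C3) applies to the universal central extension $\widetilde L$, to which the action of $t$ lifts. Let $\tau$ be the regular representation of the $2$-group $C_{\widetilde L}(t)/C_{\widetilde L}(t)^{(k)}$. Its dimension is bounded, by (C2) and Proposition \ref{prop:hb}(2). Theorem \ref{thm:AA} gives
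$$\mu_k(L)\le\mu_k(\widetilde L)\le2^{48n^2}\dim\tau.$$

\smallskip
\emph{Step 4. The case $tLt\ne L$.}
Put $N=L\cdot tLt$, and let $\V$ be induced from the trivial character of $C_G(t)^{(k)}$. Every $G$-conjugate $s$ of $t$ exchanges the two components. The group $\Delta_s=\{x\cdot sxs\mid x\in L\}$ is perfect and normal in $C_G(s)$. So it lies in $C_G(s)^{(k)}$ and acts trivially on $\V_s$.

By Proposition \ref{prop:gelfand}(2), we may apply Proposition \ref{prop:mackey} and assume that $\chi$ lies over an invariant $\nu\in\Irr(N)$. For each $s$ occurring in \eqref{eq:level}, Proposition \ref{prop:triple} with $\Delta=\Delta_s$ provides $G^*$, $\sigma$ and $\chi^*$. We claim that
\begin{equation}\label{eq:claim}
\sigma\bigl(C_G(s)^{(k)}\bigr)\supseteq C_{G^*}(s)^{(4k)}.
\end{equation}

Let $gN\in C_{G/N}(s)$. Then $g^{-1}sg$ lies in $Ns$, so it has the form $xsx'$ with $x,x'\in L$. After replacing $g$ by $gx$, we have $g^{-1}sg=sc$ with $c\in L$. This element is an involution, so $scs=c^{-1}$. Hence $c\in L\cap sLs$, and $c$ is central in $G$. It follows that
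$$g^{-2}sg^2=sc^2=c^{-1}sc,$$
that is, $g^2c^{-1}\in C_G(s)$. So every square in $C_{G/N}(s)$ comes from $C_G(s)$.

Now let $y\in C_{G^*}(s)$. Then $y^2=\sigma(a)z$ with $a\in C_G(s)$ and $z\in C_Z(s)$. As $s$ inverts $Z$, we have $z^2=1$. Thus $y^{4k}=\sigma(a^{2k})$, which proves \eqref{eq:claim}.

By \eqref{eq:level} and \eqref{eq:claim},
$$\langle\chi,\V\rangle\le hb\,\max_s\mu_{4k}(G^*,s).$$
Here $r(G^*)\le r+1$ and $\ell(G^*)=\ell(G/N)<\ell$. So the right side is bounded by induction.
\end{proof}

\section{The Case of Heisenberg Groups}
Finally we test the hypotheses of Theorems \ref{thm:AA} and \ref{thm:main}. Let $A$ be $\mathbb F_q$ or $\mathbb Z/k$, and let $\Gamma$ be the group of upper unitriangular $3\times3$ matrices over $A$. Write its elements as $(x,y,z)$, with $z$ the corner entry. Conjugation by ${\rm diag}(-1,1,-1)$ gives
$$\theta(x,y,z)=(-x,-y,z),\qquad\Gamma^\theta=\{(x,y,z)\mid2x=2y=0\}.$$
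The group $\Gamma$ has an irreducible representation $\rho$ of dimension $|A|$, on which the center acts by scalars.

Take $A=\mathbb F_q$, with $q$ a power of an odd prime $p$. Then $\Gamma^\theta$ is the center. The central character $\eta$ of $\rho$ has order $p$, and $m(\rho,\eta)=q$. Since $\Gamma$ is a $p$-group, Theorem \ref{thm:AA} fails for characters of order $p$. Since $r(\Gamma)=0$, Theorem \ref{thm:main} fails for every $k$ that is not a power of $2$.

Take $A=\mathbb Z/k$, with $k\ge4$ a power of $2$. Then $r(\Gamma)\le3$, and $\Gamma^\theta$ is abelian of exponent $k$ and contains the center with index $4$. So $m(\rho,\eta)\ge k/4$ for some $\eta$ with $\eta^k=1$. Hence $c(r,k)$ must depend on $k$.

It must also depend on $r$. The centralizer of an involution in $A_5$ has a two-dimensional fixed space in the irreducible representation of degree $5$. Therefore $A_5^{\,j}$ has a symmetric subgroup with a multiplicity $2^j$. This group has sectional $2$-rank $2j$ and embeds in $\GL_{3j}(\Fp)$ for every odd $p$. So the best bounds in both theorems grow at least exponentially. We have not determined their exact rate of growth.

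\begin{thebibliography}{99}
\bibitem{AA1} A. Aizenbud and N. Avni, Bounds on multiplicities of spherical spaces over finite fields, arXiv:1609.07456.
\bibitem{AA2} A. Aizenbud and N. Avni, Bounds on multiplicities of symmetric pairs of finite groups, Forum Math. Sigma 12 (2024); arXiv:2202.12217.
\bibitem{BF} R. Brauer and W. Feit, On the number of irreducible characters of finite groups in a given block, Proc. Nat. Acad. Sci. U.S.A. 45 (1959), 361--365.
\bibitem{Da} S. Dagan, Bound on multiplicities of symmetric pairs over $p$-adic fields, arXiv:2508.19738.
\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, Analytic Pro-$p$ Groups, 2nd ed., Cambridge University Press, 1999.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, The Classification of the Finite Simple Groups, Number 3, American Mathematical Society, 1998.
\bibitem{Go} R. Gow, Real-valued and $2$-rational group characters, J. Algebra 61 (1979), 388--413.
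\bibitem{Gr} J. A. Green, The characters of the finite general linear groups, Trans. Amer. Math. Soc. 80 (1955), 402--447.
\bibitem{KM} N. Kawanaka and H. Matsuyama, A twisted version of the Frobenius--Schur indicator and multiplicity-free permutation representations, Hokkaido Math. J. 19 (1990), 495--508.
\bibitem{Mi} H. Mizukawa, Wreath product generalizations of the triple $(S_{2n},H_n,\varphi)$ and their spherical functions, arXiv preprint, August 2009.
\bibitem{Ro} G. R. Robinson, The Frobenius--Schur indicator and projective modules, J. Algebra 126 (1989), 252--257.
\bibitem{Sh} S. Shechter, Bounds on multiplicities of spherical spaces over finite fields -- the general case, arXiv:1912.03694.
\end{thebibliography}
\end{document}
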